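\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\MakeUppercase{Asymptotically Optimal Low Treedepth Colourings of Planar Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-treedepth colouring of a graph is a vertex colouring in which, for each $i\le p$, any $i$ colour classes induce a subgraph of treedepth (vertex ranking number) at most $i$. We prove that every planar graph has a $p$-treedepth colouring with $O(p^2)$ colours. This is optimal, since some planar graphs need $\binom{p+2}{2}$ colours. The previous upper bound, $O(p^3\log p)$, came from centered colourings. These cannot give the optimal bound, because they require $\Omega(p^2\log p)$ colours on planar graphs.

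The proof uses circle packings. It also gives the tight bound $\Theta(p^2)$ for graphs of bounded genus, $k$-planar graphs, and contact graphs of balls in any fixed dimension.
\end{abstract}

\section{Introduction}

A \emph{vertex ranking} of a graph $G$ assigns integers to the vertices so that the largest integer in each connected subgraph occurs there only once. The least number of integers needed is the \emph{treedepth} $\td(G)$. A colouring of $G$ is a \emph{$p$-treedepth colouring} if, for each $i\le p$, the union of any $i$ colour classes induces a subgraph of treedepth at most $i$. Following Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO06,NO08}, we write $\chi_p(G)$ for the least number of colours in such a colouring. Thus $\chi_1$ is the chromatic number, $\chi_2$ is the star chromatic number, and $\chi_p(G)$ increases to $\td(G)$ as $p$ grows.

A planar graph on $n$ vertices can have treedepth of order $\sqrt n$, so it is natural to ask how many colours a local form of ranking requires. One local form, the \emph{$\ell$-ranking}, demands a unique maximum only in connected subgraphs of diameter at most $\ell$. Bose, Dujmovi\'c, Javarsineh and Morin settled this case.

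\begin{known}[\cite{BDJM}]\label{ranking}
For fixed $\ell\ge2$, the maximum number of colours needed for an $\ell$-ranking of an $n$-vertex planar graph is $\Theta(\log n/\log\log\log n)$.
\end{known}

A $p$-treedepth colouring is a local form whose cost, for planar graphs, does not depend on $n$ \cite{NO06}. The question is then how it depends on $p$. The known polynomial bounds go through a stronger notion. A colouring is \emph{$p$-centered} if each connected subgraph with at most $p$ colours has a colour that occurs exactly once. Let $\cen_p(G)$ be the least number of colours in such a colouring, so that $\chi_p(G)\le\cen_p(G)$. Improving an $O(p^{19})$ bound of Pilipczuk and Siebertz \cite{PS}, D\k{e}bski, Felsner, Micek and Schr\"oder proved the following.

\begin{known}[\cite{DFMS}]\label{centered}
Every planar graph $G$ has $\cen_p(G)\in O(p^3\log p)$, and there are planar graphs $G$ with $\cen_p(G)\in\Omega(p^2\log p)$.
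\end{known}

We determine the growth of $\chi_p$ on planar graphs. It lies below both bounds in Theorem~\ref{centered}.

\begin{thm}\label{planar}
Every planar graph $G$ has $\chi_p(G)\in O(p^2)$. This is best possible: for each $p\ge1$, some planar graph $G$ has $\chi_p(G)\ge\binom{p+2}{2}$.
\end{thm}

The upper bounds in Theorems~\ref{ranking} and~\ref{centered} rest on the product structure theorem \cite{DJMMUW}. Ours starts from Koebe's representation of a planar graph by touching discs, and uses only three properties of it. We call a structure with these properties a \emph{$d$-model}, where $d$ is a constant; the definition is in Section~\ref{prelim}. Most of the work goes into the following statement.

\begin{thm}\label{model}
For each fixed $d$, every graph $G$ that has a $d$-model satisfies $\chi_p(G)\in O(p^2)$.
\end{thm}

Constructing models for other graphs gives two more results. Each class below contains all planar graphs, so both are tight.

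\begin{thm}\label{genus}
For each fixed $g$, every graph $G$ of Euler genus at most $g$ has $\chi_p(G)\in O(p^2)$.
\end{thm}

\begin{thm}\label{others}
For fixed $g\ge0$ and $k\ge2$, every graph $G$ in each of the following classes has $\chi_p(G)\in O(p^2)$:
\begin{enumerate}
\item contact graphs of balls with disjoint interiors in $\R^k$;
\item $k$-congested shallow minors of graphs of Euler genus at most $g$;
\item $(g,k)$-planar graphs, that is, graphs with a drawing on a surface of Euler genus at most $g$ in which each edge has at most $k$ crossings.
\end{enumerate}
\end{thm}

Congested shallow minors are defined in Section~\ref{families}.

\subsection{Related Work and Neighbouring Parameters}

Table~\ref{summary} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|l|}\hline
Graph class & Previous upper bound & New bound & Ref.\\\hline
Planar & $O(p^3\log p)$ \cite{DFMS} & $\Theta(p^2)$ & Theorem~\ref{planar}\\
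Euler genus $g$ & $O(p^3\log p)$ \cite{DFMS} & $\Theta(p^2)$ & Theorem~\ref{genus}\\
$1$-planar & $O(p^3\log p)$ \cite{BDHK} & $\Theta(p^2)$ & Theorem~\ref{others}\\
$k$-planar & $O(p^{\binom{k+4}{3}})$ \cite{DMW}, $O(p^{15288900})$ \cite{DHSW} & $\Theta(p^2)$ & Theorem~\ref{others}\\\hline
\end{tabular}
\caption{The maximum of $\chi_p$, for fixed $g$ and $k$. The previous bounds were all proved for $\cen_p$.}
\label{summary}
\end{table}

\subsubsection{Low Treedepth Colouring}

A class has bounded expansion exactly when each $\chi_p$ is bounded on it \cite{NO08}. These colourings reduce questions about small subgraphs to graphs of bounded treedepth, and they are a basic tool in first-order model checking on sparse graphs \cite{DKT}.

\subsubsection{Centered Colouring}

The maximum of $\cen_p$ on graphs of treewidth $k$ is $\binom{p+k}{k}$ \cite{PS,DFMS}. Hodor, La, Micek and Rambaud \cite{HLMR} determine it within a factor $O(p)$ for every proper minor-closed class. The parameters $\chi_p$ and $\cen_p$ are often given the same symbol and are occasionally stated to be equal; see, for example, \cite[Lemma~5]{NO14}. Theorems~\ref{centered} and~\ref{planar} show that their ratio is unbounded, even on planar graphs.

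\subsubsection{Weak Colouring Numbers}

Dvo\v{r}\'ak, Pek\'arek, Ueckerdt and Yuditsky \cite{DPUY} and Nederlof, Pilipczuk and W\k{e}grzycki \cite{NPW} bound weak colouring numbers by ordering balls by size. The latter show that the discs weakly reachable in $p$ steps occupy $O(p^2)$ ranges of radii, each of polynomial width, because two huge nearby discs leave only a narrow corridor between them. Lemmas~\ref{corridor} and~\ref{packing} adapt their argument. The new parts of our proof are the colouring and its analysis in Section~\ref{main}.

\subsection{Outline}

Section~\ref{prelim} defines $d$-models and constructs them from packings of balls. Section~\ref{lower} proves the lower bound in Theorem~\ref{planar}. Section~\ref{upper} proves Theorem~\ref{model} and derives the other upper bounds. Section~\ref{discussion} lists open problems.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and logarithms have base $2$. The treedepth of a graph is the maximum treedepth of its components, and a nonempty connected graph $H$ has $\td(H)=1+\min_v\td(H-v)$. In particular, $\td(H)\le|S|+\td(H-S)$ for every vertex set $S$.

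\subsection{Models}

Suppose that $V(G)$ carries a metric $\dist$, where distinct vertices may be at distance $0$, and that each vertex $v$ has a \emph{radius} $r_v>0$. An \emph{$R$-ball} is the set of vertices within distance $R$ of some vertex. The \emph{span} of a nonempty vertex set, subgraph or walk $X$ is
\[
 \spn(X):=\max_{u,v\in X}\bigl(\dist(u,v)+r_u+r_v\bigr),
\]
where $u=v$ is allowed.

In a \emph{walk} $v_0,\dots,v_n$, consecutive vertices are equal or adjacent. Put $\lambda_j:=2r_{v_0}+\dots+2r_{v_j}$. The \emph{extent} of the walk is $\lambda_n$. Its \emph{height} is the number of distinct integers among $\lfloor\log\lambda_0\rfloor,\dots,\lfloor\log\lambda_n\rfloor$. Height depends on the direction of the walk. A vertex $v$ is \emph{$(M,\tau)$-visible} from $y$ if some walk from $y$ to $v$ has span at most $Mr_v$ and height at most $\tau$.

For an integer $d\ge2$, the metric and radii form a \emph{$d$-model} of $G$ if the following hold.
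\begin{itemize}
\item[(M1)] Each edge $uv$ has $\dist(u,v)\le r_u+r_v$.
\item[(M2)] For $0<r\le R$, an $R$-ball contains at most $(2R/r)^d$ vertices of radius at least $r$, and at most $(2R/r)^d$ vertices at pairwise distance at least $r$.
\item[(M3)] For each real $M\ge1$ and integer $\tau\ge1$, at most $(2M)^d\tau^2$ vertices are $(M,\tau)$-visible from any given vertex.
\end{itemize}
Any bounds of the form $C(R/r)^C$ and $CM^C\tau^2$ imply (M2) and (M3) for some $d$ depending on $C$. Subgraphs inherit $d$-models. By (M1), the span of a walk is at most its extent.

\begin{obs}\label{partition}
In a $d$-model, for any $R>0$, any vertex set can be partitioned so that each part lies in an $R$-ball and each $R$-ball meets at most $4^d$ parts.
\end{obs}

\begin{proof}
Take a maximal subset with pairwise distances at least $R$, and assign each vertex of the set to a nearest member. The members whose parts meet a given $R$-ball lie in a $2R$-ball. Apply (M2).
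\end{proof}

\subsection{Packings of Balls}

By Koebe's theorem \cite{Koebe}, the vertices of any planar graph can be represented by closed discs in $\R^2$, with disjoint interiors, so that the discs of adjacent vertices touch. We show that such a packing, in any fixed dimension, is a model. Write $B(z,R)$ for the closed ball of radius $R$ about a point $z$.

\begin{lem}\label{corridor}
Let three balls in $\R^k$ have disjoint interiors, and let $R\le L$. Suppose that two of them meet $B(z,R)$ and have radius at least $\rho>0$, and that the third has radius $r$ and centre in $B(z,L)$. Then $r\le2R+2L^2/\rho$.
\end{lem}

\begin{proof}
Let $z=0$. Replace the first two balls by balls of radius $\rho$ inside them that still meet $B(0,R)$. Let $x_1,x_2$ be their centres, let $q:=(x_1+x_2)/2$, and let $x$ be the third centre. Since $|x_i|\le\rho+R$ and $|x_1-x_2|\ge2\rho$, the parallelogram law gives $|q|^2\le2\rho R+R^2$. Hence
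\[
 (\rho+r)^2\le\tfrac12\bigl(|x-x_1|^2+|x-x_2|^2\bigr)
 \le|x|^2-2x\cdot q+(\rho+R)^2
 \le2|x|^2+|q|^2+(\rho+R)^2.
\]
Thus $2\rho r\le2L^2+4\rho R+2R^2\le4L^2+4\rho R$.
\end{proof}

\begin{lem}\label{packing}
For each $k$ there is a $d$ such that every contact graph of balls with disjoint interiors in $\R^k$ has a $d$-model.
\end{lem}

\begin{proof}
Use the radii of the balls and the distances between their centres. Then (M1) is immediate and (M2) follows by comparing volumes.

For (M3), fix a vertex $y$ with centre $z$. Let $\rho_1(R)\ge\rho_2(R)$ be the radii of the two largest balls of the packing that meet $B(z,R)$, with $\rho_2(R):=0$ if there is only one. Put $f_i(R):=6\max\{R,\rho_i(R)\}$. An \emph{anchor} is a number obtained from $r_y$ by applying $f_1$ at most $\tau$ times and then $f_2$ at most $\tau$ times. There are at most $(\tau+1)^2$ anchors.

Let $W$ be a walk showing that $v$ is $(M,\tau)$-visible from $y$, and let $r:=r_v$. We claim that
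\begin{equation}\label{anchor}
 \text{some anchor lies in }[r/4,\ 24M^2r].
\end{equation}
This suffices: since $\dist(y,v)\le Mr$, (M2) shows that each anchor serves only $(2M)^{O(k)}$ vertices $v$.

Set $R_0:=r_y$. Let $R_{j+1}:=f_1(R_j)$ if $\rho_1(R_j)\le Mr$, and $R_{j+1}:=f_2(R_j)$ otherwise. Since $\rho_1$ is nondecreasing, $R_0,\dots,R_\tau$ are anchors. Every radius on $W$ is at most $Mr$. So in both cases
\begin{equation}\label{step}
 R_{j+1}\ge6\max\{R_j,r_u\}\quad\text{for each $u$ on $W$ whose ball meets }B(z,R_j).
\end{equation}
Sort the extents $\lambda_i$ of the prefixes of $W$ into classes by the value of $\lfloor\log\lambda_i\rfloor$. We show by induction that $R_j$ is at least every extent in the first $j$ classes. The first class lies below $4r_y\le R_1$. Suppose that class $j+1$ begins at the vertex $u$. The preceding prefix has extent at most $R_j$, so the ball of $u$ meets $B(z,R_j)$. The whole class lies below $2(R_j+2r_u)$, which is at most $R_{j+1}$ by \eqref{step}. This completes the induction and shows that $R_\tau\ge r$.

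Let $j$ be least with $R_j\ge r$. If $j=0$, or if $R_j$ was obtained using $f_1$, then $R_j\le6Mr$. Otherwise put $\rho:=\rho_2(R_{j-1})$. If $\rho\le r$, then $R_j\le6r$. If $\rho>r$, then Lemma~\ref{corridor} applies, with the ball of $v$ as the third ball, and gives
\[
 r\le2R_{j-1}+2M^2r^2/\rho.
\]
So either $r/4\le R_{j-1}<r$ or $R_j=6\rho\le24M^2r$. This proves \eqref{anchor}.
\end{proof}

\section{Lower Bounds}\label{lower}

The construction is a version of the treewidth construction for centered colourings in \cite{DFMS}, and is similar to the boost operation of \cite{BDJM}. We give a proof because we need the bound for $\chi_p$.

\begin{proof}[Proof of Theorem~\ref{planar} (lower bound)]
Let $F$ have as vertices the $n:=\binom{p+2}{2}$ pairs $(i,j)$ with $0\le j\le i\le p$, in lexicographic order. Join $(i,j)$ to $(i,j-1)$ and to $(i-1,i-1)$, whenever these exist. Each vertex has at most two earlier neighbours, and if it has two then they are adjacent. Any two vertices $x<y$ are joined by an increasing path with at most $p$ edges. This is clear when their first coordinates agree. For $i<i'$, use
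\[
 (i,j),(i,j+1),\dots,(i,i),(i+1,i+1),\dots,(i'-1,i'-1),(i',j'),
\]
which has $i'-j$ edges.

Take a complete $n^n$-ary tree whose $n$ layers are indexed, from the root down, by $V(F)$. Define $G$ on its nodes by joining each node in layer $y$ to its ancestor in layer $x$ whenever $x<y$ and $xy\in E(F)$. Each node is attached to a clique of at most two earlier nodes. So $G$ has treewidth at most $2$ and is planar.

Colour $G$ with fewer than $n$ colours. Each node is the root of a complete binary subtree that reaches the last layer and has monochromatic layers. This follows by induction from the leaves, since two of the $n^n$ children give the same sequence of colours. Take such a subtree at the root. Two of its layers $x<y$ have the same colour. Let $x=x_0<\dots<x_q=y$ be a path in $F$ with $q\le p$. Within the subtree, the layers $x_0,\dots,x_q$ use at most $q$ colours. In $G$ they contain a complete binary tree with $q+1$ layers, which has treedepth $q+1$. So the colouring is not a $p$-treedepth colouring.
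\end{proof}

\section{Upper Bounds}\label{upper}

\subsection{Graphs with a Model}\label{main}

Here we prove Theorem~\ref{model}. It has the following consequence.

\begin{proof}[Proof of Theorem~\ref{planar} (upper bound)]
By Koebe's theorem and Lemma~\ref{packing}, there is an absolute constant $d$ such that every planar graph has a $d$-model. Apply Theorem~\ref{model}.
\end{proof}

The plan for Theorem~\ref{model} is as follows. We divide the vertices into blocks of bounded size, each consisting of nearby vertices of similar radius. A colour is a pair: a \emph{base}, shared by the block, and a \emph{tag}, which identifies the vertex in its block.

To bound the treedepth of a subgraph $H$ with few colours, we repeatedly delete separators that halve the span. Along any branch of this recursion, each deleted vertex must be paid for by a different colour of $H$. Vertices that are large relative to the current span have distinct colours, so they pay for themselves. Small vertices may not. However, we delete small vertices only to cut long paths of small vertices, and such paths force $H$ to meet many blocks in many vertices. Each base of such a block leaves a colour unspent, and there are enough of these bases to pay for all the small vertices.

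Fix a $d$-model of $G$. We use integer constants $w$, $b$ and $K$, chosen in this order, each sufficiently large in terms of $d$ and the preceding ones. Since $\chi_p$ is nondecreasing in $p$, we may assume that $p$ is large in terms of all of them. In the lemmas and calculations below, $O(\cdot)$ and $\Omega(\cdot)$ hide only a dependence on $d$. Define the constants
\[
 \eps:=b^{-(d+2)},\qquad \gamma:=(4\eps^{-3})^d,\qquad \eta:=K^{-1/2},
\]
and the following functions of $p$:
\[
 t:=Kp,\qquad h:=\lceil\log(2\gamma p)\rceil,\qquad
 P:=K\eps^{-4h-3},\qquad N:=\gamma(4K)^dt^2+p^2.
\]
For large $p$ we have $P\le p^{O(\log b)}$. We will use $\gamma N$ colours, which is a constant times $p^2$.

\subsubsection{The Colouring}

The \emph{level} of a vertex $v$ is $\lfloor\log r_v\rfloor$. Apply Observation~\ref{partition} with $R=2^{i+1}\eps^{-3}$ to split the vertices of level $i$ into \emph{groups}. Apply it again with $R=b2^i$ to split each of these groups into \emph{blocks}. By (M2), a group has at most $\gamma$ vertices and a block has at most $(2b)^d$. A $b2^i$-ball meets at most $16^d$ blocks of level $i$.

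Order the groups by nonincreasing level, and order the blocks group by group. Give the vertices of each block distinct tags from $\{1,\dots,\gamma\}$. Each block will receive a base from $\{1,\dots,N\}$.

A group $\Gamma'$ is a \emph{predecessor} of $\Gamma$ if it is earlier in the order and some vertex of $\Gamma'$ is $(2P,t)$-visible from some vertex of $\Gamma$. By (M3), a group has at most
\[
 \Delta:=\gamma(4P)^dt^2\le p^{O(\log b)}
\]
predecessors. For a set $A$ of bases, an \emph{$A$-chain} is a nonempty sequence of groups, each a predecessor of the next, in which every group has at least $b$ blocks whose bases belong to $A$.

\begin{lem}\label{bases}
The bases can be chosen so that the following hold.
\begin{itemize}
\item[(B1)] If a block $Q'$ is earlier than a block $Q$, and a vertex of $Q'$ is $(2K,t)$-visible from a vertex of $Q$, then $Q$ and $Q'$ have different bases.
\item[(B2)] If $|A|\le p$, then every $A$-chain has at most $|A|$ groups.
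\end{itemize}
\end{lem}

\begin{proof}
In this proof, $A$ ranges over the sets of at most $p$ bases. Let $\Psi_A(\Gamma)$ be the sum of $N^{n-|A|}$ over all $A$-chains $\Gamma_1,\dots,\Gamma_n$ with $\Gamma_n=\Gamma$. It depends only on the bases in $\Gamma$ and in earlier groups. We process the groups in order and ensure that $\sum_A\Psi_A(\Gamma)\le1$ for each $\Gamma$. This implies (B2).

Suppose that all groups before $\Gamma$ have been processed. Give the blocks of $\Gamma$ their bases one at a time, each uniformly at random among those permitted by (B1). By (M3), at most $\gamma(4K)^dt^2$ bases are forbidden, so at least $p^2$ are permitted. Whatever the earlier choices were, the chosen base lies in a given $A$ with probability at most $1/p$. Let $E_A$ be the event that at least $b$ blocks of $\Gamma$ have bases in $A$. Then $\Pr(E_A)\le2^\gamma p^{-b}$.

Removing the last group of a chain gives
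\[
 \Psi_A(\Gamma)=\mathbf 1_{E_A}\cdot N\Bigl(N^{-|A|}+\sum_{\Gamma'}\Psi_A(\Gamma')\Bigr),
\]
where $\Gamma'$ ranges over the predecessors of $\Gamma$. Also $\sum_AN^{-|A|}\le(1+1/N)^N\le3$. Therefore
\[
 \mathbb E\sum_A\Psi_A(\Gamma)\le2^\gamma p^{-b}N(3+\Delta)\le p^{-b+O(\log b)}\le1.
\]
Fix an outcome for which the sum is at most $1$.
\end{proof}

From now on, $G$ is coloured using the bases of Lemma~\ref{bases}. Let $H$ be a subgraph with at most $p$ colours. The following terms are relative to $H$.
\begin{itemize}
\item A block is \emph{heavy} if it contains at least $w$ vertices of $H$, and \emph{light} otherwise.
\item A base is \emph{heavy} if some heavy block has it. Let $\beta\le p$ be the number of heavy bases.
\item A group is \emph{rich} if it contains at least $b$ heavy blocks.
\item A set $U\subseteq V(H)$ is \emph{$M$-coherent} if any two distinct $u,v\in U$ lie in a connected subgraph of $H$ of span at most $M\max\{r_u,r_v\}$.
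\end{itemize}
We call $H$ \emph{tame} if it has at most $p$ colours and all its paths have height at most $t$. Lemma~\ref{tame} will show that the first condition implies the second.

\begin{lem}\label{coherent}
Let $H$ be tame and let $U\subseteq V(H)$.
\begin{itemize}
\item[(a)] If $U$ is $K$-coherent, then the blocks meeting $U$ have distinct bases. In particular, $|U|\le p$.
\item[(b)] If $U$ is $P$-coherent and each of its vertices lies in a rich group, then $|U|\le\gamma\beta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U$ be $M$-coherent, and let $y,v\in U$ be distinct, with the level of $v$ at least that of $y$. Then $r_y<2r_v$, so $H$ has a path from $y$ to $v$ of span at most $2Mr_v$. As $H$ is tame, $v$ is $(2M,t)$-visible from $y$.

For $M=K$, (B1) now shows that the blocks meeting $U$ have distinct bases. So the vertices of $U$ have distinct colours, which proves (a). In (b), the groups meeting $U$, taken in order, form an $A$-chain, where $A$ is the set of heavy bases. By (B2) there are at most $\beta$ of them.
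\end{proof}

\subsubsection{The Income}

We next show that long paths of small vertices produce many heavy bases.

Let $v_0,\dots,v_n$ be a path in $H$. Lay out consecutive intervals of lengths $2r_{v_0},\dots,2r_{v_n}$ on a line, one for each vertex. By (M1), the distance between two vertices is at most the distance between the midpoints of their intervals. An \emph{arc} is a subinterval of $[0,\lambda_n]$ of positive length.

For an arc of length $L$, a vertex is \emph{big} if its radius exceeds $\eps L$, and \emph{medium} if its radius lies in $(\eps^3L,\eps L]$. The arc is \emph{fine} if the intervals of big vertices cover at most half of it. A \emph{marker} of the arc is a medium vertex that lies in a rich group and whose interval is contained in the arc.

\begin{lem}\label{split}
A fine arc of length $L$ either has a marker or contains two fine arcs of length $\eps^2L$ with disjoint interiors.
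\end{lem}

\begin{proof}
Suppose first that medium vertices cover less than $1/8$ of the arc. Cut the arc into $\eps^{-2}$ equal pieces. At most half of the pieces are entirely covered by big vertices. At most $1/\eps$ big vertices meet the arc, so at most a $2\eps$ fraction of the pieces are partly covered by big vertices. At most a quarter of the pieces are more than half covered by medium vertices. Every other piece is fine, since a vertex is big for a piece exactly when its radius exceeds $\eps^3L$. This leaves at least $(1/4-2\eps)\eps^{-2}\ge2$ fine pieces.

Now suppose that medium vertices cover at least $1/8$ of the arc. Those whose intervals are contained in the arc cover length at least $L/8-4\eps L\ge L/16$, and they occupy $O(\log b)$ levels. So for some level $i$, the set $X$ of such vertices of level $i$ satisfies
\[
 |X|=\Omega(\Lambda/\log b),\qquad\text{where }\Lambda:=L/2^i\ge1/\eps=b^{d+2}.
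\]
Cut the arc into at most $2\Lambda/b$ pieces of length at most $b2^i$. The vertices whose midpoints lie in one piece belong to a $b2^i$-ball. Hence $X$ meets $O(\Lambda/b)$ blocks, and $O(w\Lambda/b)$ of its vertices are in light blocks. By the choice of $b$, this is at most $|X|/2$.

The set $X$ lies in an $L$-ball, and $L<2^{i+1}\eps^{-3}$, so $X$ meets at most $4^d$ groups. One of these groups therefore has at least
\[
 \frac{|X|/2}{4^d(2b)^d}=\Omega(b^2/\log b)\ge b
\]
heavy blocks. Any vertex of $X$ in this group is a marker.
\end{proof}

Given a fine arc, build its \emph{splitting tree} as follows. The root is the arc itself. A node that has a marker is a leaf, and we fix one marker for it. Every other node has the two children supplied by Lemma~\ref{split}. The tree is finite, since a fine arc has length at least $\min_vr_v/\eps$. Distinct leaves have disjoint interiors and therefore distinct markers.

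\begin{lem}\label{shallow}
If $H$ is tame, then in every splitting tree the sum of $2^{-\mathrm{depth}}$ over the leaves of depth less than $h$ is at least $1/2$.
\end{lem}

\begin{proof}
Consider a node of length $L$ and the leaves at most $2h$ steps below it. Their markers have radius greater than $\eps^{4h+3}L$, and any two are joined by a subpath of extent at most $L$. So these markers form a $P$-coherent set. By Lemma~\ref{coherent}(b),
\begin{equation}\label{few}
 \text{each node has at most $\gamma p\le2^{h-1}$ leaves within $2h$ steps below it.}
\end{equation}
It follows that each node has a leaf within $h$ steps below it. Otherwise, take a deepest node that does not. It has $2^h$ descendants $h$ steps below it, each with a leaf within $h$ further steps, contrary to \eqref{few}.

Applying \eqref{few} to the root now shows that at most $2^{h-1}$ nodes have depth $h$. The sum of $2^{-\mathrm{depth}}$ over these nodes and the leaves of smaller depth is $1$, and the nodes of depth $h$ contribute at most $1/2$.
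\end{proof}

An \emph{$s$-strand} is a path of extent at least $\eta s$ all of whose vertices have radius less than $s/K$.

\begin{lem}\label{strands}
Let $H$ be tame, and let $X_1\supseteq\dots\supseteq X_q$ be connected subgraphs of $H$. Let $s_j\ge\spn(X_j)$, with $s_{j+1}\le s_j/2$. For each $j$, let $\mathcal S_j$ be a set of vertex-disjoint $s_j$-strands in $X_j$. Then $\sum_j|\mathcal S_j|\le32^{-d}\beta$.
\end{lem}

\begin{proof}
On each strand in $\mathcal S_j$, take an arc of length $L_j:=\eta s_j$. All radii on the strand are less than $\eta L_j\le\eps L_j$, so this arc is fine. In its splitting tree, let each leaf of depth $k<h$ send a charge of $2^{-k}$ to its marker. By Lemma~\ref{shallow}, the total charge is at least $\frac12\sum_j|\mathcal S_j|$.

If a vertex $u$ is charged by a leaf of depth $k$ arising from $\mathcal S_j$, then
\begin{equation}\label{range}
 \eps^{2k+3}L_j<r_u\le\eps^{2k+1}L_j.
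\end{equation}
As $r_u<\eta L_j$, we have $k\ge k_0$, where $k_0$ is the least integer with $\eps^{2k_0+3}<\eta$. For fixed $u$ and $k$, at most $2\log(1/\eps)+1\le1/\eps$ indices $j$ satisfy \eqref{range}. For fixed $j$, the vertex $u$ is charged at most once, because the strands are disjoint. So $u$ receives at most $2^{1-k_0}/\eps$ in total.

The charged vertices form a $P$-coherent set. Indeed, suppose that $u$ and $u'$ are charged from $\mathcal S_j$ and $\mathcal S_{j'}$, with $j\le j'$. Both lie in $X_j$, whose span is at most $L_j/\eta\le Pr_u$ by \eqref{range}. By Lemma~\ref{coherent}(b), at most $\gamma\beta$ vertices are charged. Hence
\[
 \sum_j|\mathcal S_j|\le2^{2-k_0}\gamma\beta/\eps.
\]
The constants $\eps$ and $\gamma$ do not depend on $K$, while $k_0\to\infty$ as $K\to\infty$. The lemma follows by the choice of $K$.
\end{proof}

We can now remove the assumption on heights.

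\begin{lem}\label{tame}
Every subgraph of $G$ with at most $p$ colours is tame.
\end{lem}

\begin{proof}
Suppose not. Among the paths with at most $p$ colours and height at least $t$, choose one, $H$, with the fewest vertices. Appending a vertex raises the height by at most one. So every path in $H$, in either direction, has height at most $t$, and $H$ is tame.

Let $e_1>\dots>e_t$ be the values of $\lfloor\log\lambda_i\rfloor$ along $H$. For each $j$, choose a prefix $X_j$ giving the value $e_j$, and put $s_j:=2^{e_j+1}$. The extent of $X_j$ lies in $[s_j/2,s_j)$. By Lemma~\ref{strands}, there are at most $p$ indices $j$ for which $X_j$ is an $s_j$-strand.

For each other index $j$, choose $u_j\in X_j$ of radius at least $s_j/K$. The chosen vertices form a $K$-coherent set, since for $j<j'$ both $u_j$ and $u_{j'}$ lie in $X_j$. By Lemma~\ref{coherent}(a), there are at most $p$ of them. A vertex $u$ can be chosen for $j$ only if $2r_u\le s_j\le Kr_u$, which holds for at most $\log K$ indices. Thus $t\le p+p\log K<Kp$, a contradiction.
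\end{proof}

\subsubsection{The Expenses}

We now construct the separators. Cutting at a random radius is a standard device; Har-Peled \cite{HP} uses it to prove the planar separator theorem from Koebe's theorem. We use it for the large vertices and use Menger's theorem for the rest.

\begin{lem}\label{separator}
Let $C$ be a connected subgraph of $H$ of span $s$. Call a vertex of $C$ \emph{large} if its radius is at least $s/K$. There are a set $Y$ of large vertices, a set $Z\subseteq V(C)$, and a set $\mathcal S$ of vertex-disjoint $s$-strands in $C$ such that
\begin{itemize}
\item[(S1)] each component of $C-(Y\cup Z)$ has span at most $s/2$;
\item[(S2)] $|Z|\le32^d|\mathcal S|$; and
\item[(S3)] the number of vertices of $Y$ in heavy blocks is $O\bigl(\sum_v(r_v/s+\eta)\bigr)$, where $v$ ranges over the large vertices in heavy blocks.
\end{itemize}
\end{lem}

\begin{proof}
Let $D\subseteq V(C)$ be a maximal set with pairwise distances at least $s/16$. By (M2), $|D|\le32^d$. For $o\in D$ and $v\in V(C)$, put
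\[
 I_o(v):=[\dist(o,v)-r_v,\ \dist(o,v)+r_v].
\]
By (M1), $I_o(u)$ and $I_o(v)$ intersect whenever $uv$ is an edge.

Choose $a$ uniformly from $[s/16,s/8]$, and let $a':=a+\eta s\le s/4$. Let $Y$ consist of the large vertices $v$ such that $I_o(v)$ meets $[a,a']$ for some $o\in D$. A large vertex $v$ belongs to $Y$ with probability $O(r_v/s+\eta)$. So we can fix $a$ such that (S3) holds.

For $o\in D$, consider the paths in $C$ that have no large vertex and join a vertex $u$ with $a\in I_o(u)$ to a vertex $v$ with $a'\in I_o(v)$. The intervals $I_o$ along such a path cover $[a,a']$, so the path is an $s$-strand. By Menger's theorem, there are a set $\mathcal S_o$ of vertex-disjoint such paths and a set $Z_o$ of $|\mathcal S_o|$ vertices that meets all such paths. Let $Z:=\bigcup_oZ_o$, and let $\mathcal S$ be a largest $\mathcal S_o$. This gives (S2).

Let $C'$ be a component of $C-(Y\cup Z)$. Choose $o\in D$ at distance less than $s/16$ from a vertex of $C'$. The union of the intervals $I_o(v)$ over $v\in V(C')$ is an interval that contains a point below $a$. Suppose that it contains $a'$. Take a shortest path in $C'$ from a vertex whose interval contains $a$ to one whose interval contains $a'$. By minimality, every interval on this path meets $[a,a']$. Since the path avoids $Y$, it has no large vertex. It must then meet $Z_o$, a contradiction. Hence $\dist(o,v)+r_v<a'\le s/4$ for all $v\in V(C')$, which gives (S1).
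\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Let $H$ be a connected subgraph of $G$ with $m\le p$ colours. It suffices to show that $\td(H)\le m$. By Lemma~\ref{tame}, $H$ is tame.

Start with $C_1:=H$. Apply Lemma~\ref{separator} to $C_j$, of span $s_j$, to get $Y_j$, $Z_j$ and $\mathcal S_j$. Let $C_{j+1}$ be a component of $C_j-(Y_j\cup Z_j)$ of maximum treedepth, and stop if there is none. The process ends by (S1), and
\begin{equation}\label{total}
 \td(H)\le\sum_j|Y_j|+\sum_j|Z_j|.
\end{equation}
By (S2) and Lemma~\ref{strands}, $\sum_j|Z_j|\le\beta$. It remains to prove that $\sum_j|Y_j|\le m-\beta$.

Let $U$ be the set of vertices that are large in some $C_j$. It is $K$-coherent, because the subgraphs $C_j$ are nested. Let $\mathcal Q$ be the set of blocks meeting $U$. By Lemma~\ref{coherent}(a), these blocks have distinct bases. Write $n_Q:=|Q\cap V(H)|$.

Consider a heavy block $Q\in\mathcal Q$ of level $i$. For each $j$ such that $Q$ contains a large vertex of $C_j$, put $x_j:=s_j/2^i$. These numbers lie in $[2,2K]$, and any two differ by a factor of at least $2$. By (M2), $Q$ contains at most $\min\{n_Q,(2x_j)^d\}$ vertices of $C_j$. So the total contribution of $Q$ to the bounds in (S3) is
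\[
 O\Bigl(\sum_j\min\{n_Q,(2x_j)^d\}\Bigl(\frac2{x_j}+\eta\Bigr)\Bigr)
 =O\bigl(n_Q^{1-1/d}+n_Q\,\eta\log K\bigr).
\]
Here the first term comes from summing two geometric series, split at $x_j=n_Q^{1/d}$. Since $n_Q\ge w$ and $\eta=K^{-1/2}$, the choices of $w$ and $K$ make this contribution at most $n_Q/2\le n_Q-1$. The sets $Y_j$ are disjoint subsets of $U$, so
\begin{equation}\label{large}
 \sum_j|Y_j|\le\sum_{Q\in\mathcal Q\text{ light}}n_Q+\sum_{Q\in\mathcal Q\text{ heavy}}(n_Q-1).
\end{equation}

For each base $\alpha$, let $m_\alpha$ be the number of colours of $H$ with base $\alpha$. Tags within a block are distinct, so $n_Q\le m_\alpha$ for every block $Q$ with base $\alpha$. At most one term of \eqref{large} comes from a block with base $\alpha$, and it is at most $m_\alpha$. If $\alpha$ is heavy, then this term is at most $m_\alpha-1$. This is clear when the block is heavy. When it is light, we have $n_Q\le w-1\le m_\alpha-1$. Summing over all bases gives $\sum_j|Y_j|\le m-\beta$. Now \eqref{total} gives $\td(H)\le m$.
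\end{proof}

\subsection{Bounded Genus Graphs}

We use two standard facts about closed surfaces.
\begin{itemize}
\item \emph{Circle packing} \cite{Thurston,Mohar}. For each triangulation of a closed surface of negative Euler characteristic, the surface has a hyperbolic metric and a family of closed discs, one per vertex, whose interiors are embedded and disjoint and in which the discs of adjacent vertices touch.
\item \emph{Thick--thin decomposition} \cite{Thurston}. A closed hyperbolic surface of Euler genus $g$ has area $2\pi(g-2)$. Outside $O(g)$ collars around short closed geodesics, its injectivity radius is at least an absolute constant. Each collar is an annulus or a M\"obius band, swept out by closed curves of bounded length at constant distance from its core geodesic.
\end{itemize}
Theorem~\ref{genus} follows from Theorem~\ref{model} and the next lemma.

\begin{lem}\label{surface}
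For each $g$ there is a $d$ such that every graph of Euler genus at most $g$ has a $d$-model.
\end{lem}

\begin{proof}
Constants in this proof may depend on $g$. Add two handles to the surface, extend the graph to a triangulation, and take its circle packing. Use the radii of the discs and the distances between their centres on the surface. Then (M1) holds. By comparing areas, all radii are $O(1)$, and $O(M^2)$ discs have radius greater than $1/M$.

For (M2), centres of discs of radius at least $r$ are at pairwise distance at least $r$. So it suffices to show that a ball of radius $R\ge r$ contains $O((R/r)^2)$ points at pairwise distance at least $r$. For bounded $R$, lift the points to a ball of radius $R$ in the hyperbolic plane and compare areas.

For larger $R$, there are a constant $c\ge1$ and $O(1)$ shortest paths such that every point is within distance $c$ of one of them. In the thick part take single points, and in each collar take a perpendicular from the core to each boundary curve. If $r\ge4c$, move each of our points to a nearest point on these paths. They remain at pairwise distance at least $r/2$, so there are $O(R/r)$ of them. In particular, a ball of radius $R\ge4c$ is covered by $O(R)$ balls of radius $4c$. For $r<4c$, this gives the bound $O(R/r^2)$, which suffices.

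For (M3), we need only count the visible vertices $v$ with $Mr_v\le1$. Lift the packing to the hyperbolic plane, and let $z$ be a lift of the centre of $y$. Define the anchors there, as in Lemma~\ref{packing}. A walk from $y$ lifts to a chain of discs with the same radii, so the proof of \eqref{anchor} is unchanged up to its use of Lemma~\ref{corridor}. At that step, take the lift of $v$ nearest to $z$ as the third disc. All three discs lie within distance $O(1)$ of $z$. In the Poincar\'e disc centred at $z$, they are Euclidean discs, and their radii and distances from $z$ change by bounded factors. Lemma~\ref{corridor} therefore gives $r=O(R_{j-1}+M^2r^2/\rho)$. So \eqref{anchor} holds with different constants, and (M3) follows from (M2) as before.
\end{proof}

\subsection{Other Graph Families}\label{families}

A graph $G$ is a \emph{$k$-congested shallow minor} of $G_0$ if there are sets $S_v\subseteq V(G_0)$, for $v\in V(G)$, such that
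\begin{itemize}
\item each $S_v$ induces a connected subgraph of $G_0$ of graph radius at most $k$;
\item each vertex of $G_0$ belongs to at most $k$ of the sets; and
\item for each edge $uv$ of $G$, the sets $S_u$ and $S_v$ intersect or are joined by an edge.
\end{itemize}
Hickingbotham and Wood \cite{HW} showed that many classes of beyond-planar graphs arise from planar graphs in this way.

\begin{lem}\label{minor}
For all $d$ and $k$ there is a $d'$ such that, if $G_0$ has a $d$-model, then each $k$-congested shallow minor $G$ of $G_0$ has a $d'$-model.
\end{lem}

\begin{proof}
Write $\dist^0$ and $r^0$ for the model of $G_0$, and put $\kappa:=4k+1$. Let $\pi(v)$ be a vertex of $S_v$ that maximizes $r^0$. Define $r_v:=\kappa r^0_{\pi(v)}$ and $\dist(u,v):=\dist^0(\pi(u),\pi(v))$. Each $x\in S_v$ is joined to $\pi(v)$ by a path in $S_v$ with at most $2k$ edges, so
\begin{equation}\label{inside}
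 \dist^0(x,\pi(v))+r^0_x\le r_v.
\end{equation}
This gives (M1). The map $\pi$ is at most $k$-to-one, which gives (M2).

Let $v_0,\dots,v_n$ show that $v$ is $(M,\tau)$-visible from $y$, and let $\lambda_j$ be the extents of its prefixes. Replace each $v_j$ by a walk in $S_{v_j}$ that has at most $\kappa$ vertices and visits $\pi(v_j)$, so that these segments join to form a walk $W$ from $\pi(y)$ to $\pi(v)$. By \eqref{inside}, $W$ has span at most $Mr_v=\kappa Mr^0_{\pi(v)}$.

At the end of segment $j$, the extent of $W$ lies in $[\lambda_j/\kappa,\lambda_j]$. There are at most $\tau$ indices $j$ at which $\lfloor\log\lambda_j\rfloor$ takes a new value. Their segments contribute at most $\kappa\tau$ to the height of $W$. In any other segment $j$, all prefix extents lie in $[2^e/\kappa,2^{e+1})$, where $e:=\lfloor\log\lambda_j\rfloor$. These segments contribute at most $(\log\kappa+2)\tau$ in total. So $\pi(v)$ is $(\kappa M,4\kappa\tau)$-visible from $\pi(y)$, and (M3) follows.
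\end{proof}

\begin{proof}[Proof of Theorem~\ref{others}]
By Theorem~\ref{model}, it is enough to find models. For the first class use Lemma~\ref{packing}, and for the second use Lemmas~\ref{surface} and~\ref{minor}. For the third, take a drawing in which, as usual, only two edges pass through each crossing. Form $G_0$ by placing a vertex at each crossing. Let $S_v$ consist of $v$ and the crossings on the edges incident to $v$. Each $S_v$ has graph radius at most $k$, and each crossing lies in at most four sets. So $G$ is a $\max\{k,4\}$-congested shallow minor of $G_0$, which has Euler genus at most $g$.
\end{proof}

\section{Discussion}\label{discussion}

The maximum of $\chi_p$ on planar graphs has the same order as on graphs of treewidth $2$, and adding a fixed number of handles or of crossings per edge changes only the constant. The constant in our proof is very large. We do not know whether the lower bound $\binom{p+2}{2}$ is asymptotically exact for planar graphs. We have also not addressed how quickly the colouring can be computed.

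Our colourings need not be centered. The separators are chosen after the subgraph is known, and a deleted vertex may be paid for by a colour that occurs elsewhere. Closing the gap in Theorem~\ref{centered} is therefore a separate problem.

Finally, Lemma~\ref{bases} uses the fact that the number of bases exceeds $p$ by a polynomial factor, so the method does not give linear bounds. Outerplanar graphs have maximum $\cen_p$ of order $p\log p$ \cite{DFMS}. Do they have $\chi_p\in O(p)$?

\begin{thebibliography}{99}
\bibitem{BDHK} M.~A. Bekos, G.~Da Lozzo, P.~Hlin\v{e}n\'y and M.~Kaufmann. Graph product structure for $h$-framed graphs. arXiv:2204.11495.
\bibitem{BDJM} P.~Bose, V.~Dujmovi\'c, M.~Javarsineh and P.~Morin. Asymptotically optimal vertex ranking of planar graphs. arXiv:2007.06455.
\bibitem{DFMS} M.~D\k{e}bski, S.~Felsner, P.~Micek and F.~Schr\"oder. Improved bounds for centered colorings. \emph{Advances in Combinatorics}, 2021:8.
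\bibitem{DHSW} M.~Distel, R.~Hickingbotham, M.~T. Seweryn and D.~R. Wood. Powers of planar graphs, product structure, and blocking partitions. arXiv:2308.06995.
\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM} 67(4), 2020.
\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R. Wood. Graph product structure for non-minor-closed classes. arXiv:1907.05168.
\bibitem{DKT} Z.~Dvo\v{r}\'ak, D.~Kr\'al' and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM} 60(5), 2013.
\bibitem{DPUY} Z.~Dvo\v{r}\'ak, J.~Pek\'arek, T.~Ueckerdt and Y.~Yuditsky. Weak coloring numbers of intersection graphs. arXiv:2103.17094.
\bibitem{HP} S.~Har-Peled. A simple proof of the existence of a planar separator. arXiv:1105.0103.
\bibitem{HW} R.~Hickingbotham and D.~R. Wood. Shallow minors, graph products and beyond planar graphs. arXiv:2111.12412.
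\bibitem{HLMR} J.~Hodor, H.~La, P.~Micek and C.~Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097.
\bibitem{Koebe} P.~Koebe. Kontaktprobleme der konformen Abbildung. \emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.} 88:141--164, 1936.
\bibitem{Mohar} B.~Mohar. Circle packings of maps in polynomial time. \emph{European J. Combin.} 18:785--805, 1997.
\bibitem{NPW} J.~Nederlof, Mi.~Pilipczuk and K.~W\k{e}grzycki. Bounding generalized coloring numbers of planar graphs using coin models. arXiv:2201.09340.
\bibitem{NO06} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. \emph{European J. Combin.} 27:1022--1041, 2006.
\bibitem{NO08} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. \emph{European J. Combin.} 29:760--776, 2008.
\bibitem{NO14} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. A note on circular chromatic number of graphs with large girth and similar problems. arXiv:1402.3142.
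\bibitem{PS} Mi.~Pilipczuk and S.~Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. arXiv:1807.03683.
\bibitem{Thurston} W.~P. Thurston. \emph{The Geometry and Topology of Three-Manifolds}. Princeton lecture notes, 1980.
\end{thebibliography}

\end{document}
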